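# A Sharp Time Length for False Asymptotic Instability of Stable Iterated Functions in High-Dimensional Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable iteration with a moving fixed point can look unstable on a short record. We determine when this illusion ends for the least-squares transition matrix of a Gaussian time series in dimension $d$, observed for $T=d+k$ steps with $k=o(d)$. The fitted matrix passes from unstable to stable at $k=\sqrt{d\log d/(2\tau_*)}$, where $\tau_*\in(0,1]$ is an explicit functional of the spectral density. At the transition, the number of conjugate pairs of false unstable eigenvalues is asymptotically Poisson. Before it, we compute the false growth rate. The threshold persists under nonlinear and discontinuous perturbations of bounded energy.

## 1 Introduction

Telles [1], building on the finite-time viewpoint of Newman, Lucas and Stefanovska [2], argues that a Lyapunov stable iteration with a dynamic fixed point can appear unstable over short time lengths, and that longer observation reveals its stability. That statement is qualitative. It specifies no statistic that displays the false instability, no size for the effect, and no time at which it ends.

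We supply all three for a standard empirical test of stability. One regresses each observation on its predecessor and checks whether the fitted matrix has an eigenvalue outside the unit disc. This matrix is the least-squares vector autoregression, and it is also the matrix of untruncated dynamic mode decomposition [3].

It is well known that this fit can be unstable when the system is stable; Jongeneel, Sutter and Kuhn [4] construct a projection to repair it. The finite-sample results [5–7] bound the estimation error in operator norm, and so guarantee a stable fit only when $T$ is at least a large multiple of $d$. Onatski and Uhlig [8] show that fitted roots approach the unit circle as the autoregressive order grows. Limiting spectra of large lagged covariance matrices are found in [9,10]. To our knowledge, no earlier result locates the transition from an unstable to a stable fit.

We show that the transition occurs at $T=d+(1+o(1))\sqrt{d\log d/(2\tau_*)}$, far below the range of the operator-norm guarantees, and we find its limit law.

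The proof identifies the unstable eigenvalues with zeros of a conditionally Gaussian analytic function. This idea is due, for other rank-one perturbations, to Tao [11], Bordenave and Capitaine [12], and Forrester and Ipsen [13]; see also [14], and [15] for related extreme-value laws. Here the zeros must be counted at a vanishing distance from the bulk spectrum. For this we use a flux-conservation identity familiar from scattering theory [16], the leave-one-out method [17], and the classical discretization of Gaussian level crossings [18].

## 2 Methodology

### 2.1 Iterated functions and observed instability

Let $\varphi(\zeta)=1-\sum_{j\ge1}a_j\zeta^j$ have real coefficients and be analytic and zero-free on a neighbourhood of the closed unit disc. Let $x_t\in\mathbb R^d$ be the stationary solution of
$$x_t=\sum_{j\ge1}a_jx_{t-j}+w_t,\tag{1}$$
where the $w_t$ are independent $N(0,\Sigma)$ and $\Sigma$ is any positive definite matrix. The basic example is a contraction towards a moving fixed point (Section 3.1).

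From $x_0,\dots,x_T$, with $T=d+k$ and $k\ge0$, form
$$\hat A=\Big(\sum_{t<T}x_{t+1}x_t^\top\Big)\Big(\sum_{t<T}x_tx_t^\top\Big)^{-1}.$$
The record is *falsely unstable* if the spectral radius satisfies $\rho(\hat A)\ge1$. Define
$$m(\theta)=|\varphi(e^{i\theta})|^2=\sum_{j\in\mathbb Z}m_je^{ij\theta},\qquad h(\zeta)=\sum_{j\ge0}m_j\zeta^j,\qquad \tau(\theta)=\frac{m_0\,m(\theta)}{|h(e^{i\theta})|^2},$$
and $\tau_*=\min\tau$. Since $\operatorname{Re}h(e^{i\theta})=(m_0+m(\theta))/2$, we have $0<\tau\le1$, and $\operatorname{Re}h\ge m_0/2$ on the disc. For $\eta\ge0$ put
$$\lambda(\theta)=2\eta+\frac kT\tau(\theta),\qquad \Lambda(\eta)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{-k\lambda(\theta)}}{\lambda(\theta)}\,d\theta .$$

**Theorem 1.** Fix $\varphi$ and $\delta\in(0,1)$. Let $d\to\infty$ with $0\le k=o(d)$, and set $k_*=\sqrt{d\log d/(2\tau_*)}$.

**(a)** If $k\le(1-\delta)k_*$, then $\mathbb P(\rho(\hat A)\ge1)\to1$. If $k\ge(1+\delta)k_*$, then $\mathbb P(\rho(\hat A)\ge1)\to0$.

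**(b)** Suppose $T^{1/5}\le k\le T^{4/5}$, and let $\eta\ge0$ depend on $d$. Let $N(\eta)$ count the eigenvalues of modulus at least $e^\eta$. If $\Lambda(\eta)\to\mu<\infty$, then $N(\eta)/2$ converges in law to $\mathrm{Poisson}(\mu/2)$. If $\Lambda(\eta)\to\infty$, then $N(\eta)\to\infty$ in probability. Consequently
$$\mathbb P\big(\rho(\hat A)<e^{\eta}\big)=e^{-\Lambda(\eta)/2}+o(1).$$

**(c)** If $T^{1/5}\le k\le(1-\delta)k_*$, then with probability tending to one
$$\log\rho(\hat A)=\frac{\log k}{2k}-\frac{\tau_*k}{2T}+O\Big(\frac{\log\log k}{k}\Big).$$

A linear change of coordinates conjugates $\hat A$, so we may take $\Sigma=I$. The coordinates of $x_t$ are then independent copies of a scalar process. Its autocovariances $\gamma_j$ decay exponentially and satisfy $\sum_j\gamma_je^{ij\theta}=1/m(\theta)$.

Index $\mathbb C^T$ by $0,\dots,T-1$. Put $\Gamma=(\gamma_{i-j})$ and $M=\Gamma^{-1}$; both have bounded norm. Let $e=e_0$, and let $S$ be the shift $Se_j=e_{j+1}$, $Se_{T-1}=0$. Let $\alpha\in\mathbb R^T$ and $\sigma^2$ be the coefficients and error variance of the best predictor of the scalar process from its last $T$ values. The normal equations give
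$$\|\alpha-(a_1,\dots,a_T)^\top\|+|\sigma-1|=O(e^{-cT}).\tag{2}$$

Let $U$ be a $T\times k$ matrix with independent $N(0,M/T)$ columns $u_1,\dots,u_k$. Let $P$ be the orthogonal projection onto $\ker U^\top$. For $|\zeta|\le1$ define
$$G(\zeta)=P(I-\zeta PSP)^{-1}P,\qquad \xi(\zeta)=G(\zeta)e.$$
The numerical radius of $S$ is $\cos(\pi/(T+1))$, so the inverse exists and $\|G\|=O(T^2)$.

**Lemma 1.** The reciprocals of the eigenvalues of $\hat A$ of modulus at least one have the same joint law as the zeros in $|\zeta|\le1$ of
$$F(\zeta)=1-\zeta\,\alpha^\top\xi(\zeta)-\frac{\sigma\zeta}{\chi}\,\nu^\top\xi(\zeta).$$
Here $\nu\sim N(0,M)$, $\chi^2\sim\chi^2_{k+1}$ and $U$ are independent.

**Proof of Lemma 1.** Let $X=[x_{T-1},\dots,x_0]=W\Gamma^{1/2}$, where $W$ is standard Gaussian. Then $\ker X=\Gamma^{-1/2}\ker W$ has the law of the column span of $U$, and we identify the two.

If $Xc=x_T$, then $[x_T,\dots,x_1]=X(S^\top+ce^\top)$. Hence $X^\top\hat A^\top=P(S+ec^\top)X^\top$, and the determinant lemma gives
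$$\det(I-\zeta\hat A)=\det(I-\zeta PSP)\,\big(1-\zeta c^\top\xi(\zeta)\big).$$
The first factor has no zero in the closed disc.

Write $x_T=X\alpha+\sigma w$, with $w$ standard Gaussian and independent of $X$, and take $c=\alpha+\sigma\Gamma^{-1/2}W^+w$. Given $\ker W$, the vector $W^+w$ is rotation invariant in $(\ker W)^\perp$. Its squared norm $w^\top(WW^\top)^{-1}w$ is a ratio of independent $\chi^2_d$ and $\chi^2_{k+1}$ variables [19, Theorem 3.2.12]. So it has the law of the projection of a standard Gaussian vector onto $(\ker W)^\perp$, divided by $\chi$. Omitting the projection changes $c$ by an element of $\ker X$, which is orthogonal to $\xi$. □

### 2.2 Resolvent estimates

Put $\varepsilon=k/T$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\varphi$ and on parameters explicitly held fixed. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(T^{-q})$ for every $q$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if $|Y|\le(\log T)^CY'$ w.o.p. for some constant $C$. The norms $\|\cdot\|$, $\|\cdot\|_{HS}$, $\|\cdot\|_1$ are the operator, Hilbert–Schmidt and trace norms.

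All quantities below have polynomially bounded Lipschitz constants in their spectral parameters, w.o.p. A polynomial net therefore makes each w.o.p. estimate uniform in those parameters.

Let $S_c$ be the cyclic shift. The matrices $\Gamma$ and $(m_{i-j})$ are within $O(1)$ in trace norm of the mutually inverse circulants $\sum_j\gamma_jS_c^j$ and $\sum_jm_jS_c^j$. Hence
$$\|M-(m_{i-j})\|_1\lesssim1.\tag{3}$$

We use standard Gaussian estimates [20]. For a deterministic matrix $B$ and $i\ne j$, the Hanson–Wright inequality gives
$$u_i^\top Bu_i-T^{-1}\operatorname{tr}(BM)\prec\|B\|_{HS}/T,\qquad u_i^\top Bu_j\prec\|B\|_{HS}/T.\tag{4}$$
If $T^{1/5}\lesssim k=o(T)$, then w.o.p.
$$\|U^\top U-m_0I\|\lesssim\sqrt\varepsilon,\qquad \|BU\|\lesssim\frac{\|B\|_{HS}+\sqrt k\|B\|}{\sqrt T},\qquad \|U^\top v\|\gtrsim\sqrt\varepsilon\|v\|.\tag{5}$$
The last bound holds for all $v$ in any fixed complex subspace of dimension at most $k/8$.

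**Identities.** The vector $v=Gy$ is characterized by
$$(I-\zeta S)v=y-U\beta,\qquad U^\top v=0,\tag{6}$$
for a unique $\beta\in\mathbb C^k$. With $R=(I-\zeta S)^{-1}$ we have $\beta=(U^\top RU)^{-1}U^\top Ry$, so $G-R$ has rank at most $k$. Direct expansion gives
$$Q_\zeta(v):=2\operatorname{Re}v^*(I-\zeta S)v=\|(I-\zeta S)v\|^2+(1-|\zeta|^2)\|v\|^2+|\zeta|^2|v_{T-1}|^2.\tag{7}$$
Therefore $Q_\zeta(Gy)=2\operatorname{Re}y^*Gy\ge\|Py\|^2$, and $R+R^*\ge I$.

For $\zeta=|\zeta|e^{i\theta}$ we also have
$$\|(M-m(\theta))v\|^2\lesssim Q_\zeta(v).\tag{8}$$
Indeed, if $|\zeta|=1$, then (7) bounds both $\|Sv-\bar\zeta v\|$ and $\|S^\top v-\zeta v\|$ by $\sqrt{2Q_\zeta(v)}$. Telescoping the powers of $S$ and $S^\top$ gives $\|(\Gamma-1/m(\theta))v\|^2\lesssim Q_\zeta(v)$, and we multiply by $m(\theta)M$. If $|\zeta|<1$, use $Q_\zeta(v)=2(1-|\zeta|)\|v\|^2+|\zeta|Q_{e^{i\theta}}(v)\ge Q_{e^{i\theta}}(v)/2$.

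Let $\beta(\zeta)$ be the coefficient in (6) for $y=e$. Then $\zeta S\xi+e=\xi+U\beta$, and each side is an orthogonal sum. Taking inner products at two points gives the conservation law
$$(1-\zeta\bar\omega)\,\xi(\omega)^*\xi(\zeta)+\beta(\omega)^*U^\top U\beta(\zeta)+\zeta\bar\omega\,\overline{\xi_{T-1}(\omega)}\,\xi_{T-1}(\zeta)=1.\tag{9}$$
In particular $\|U\beta\|\le1$. Thus $|\xi_0|\le2$ and $Q_\zeta(\xi)\le4$, so
$$\|(M-m(\theta))\xi(\zeta)\|\lesssim1.\tag{10}$$
By (5), $\|\beta\|\lesssim1$ and every entry of $U\beta$ is $O(\sqrt\varepsilon)$. Hence $|\xi_j-\zeta^j|\lesssim(j+1)\sqrt\varepsilon$. Together with (2), this shows that for $T^{1/5}\le k=o(T)$, w.o.p.,
$$1-\zeta\alpha^\top\xi(\zeta)=\varphi(\zeta)+O(\sqrt\varepsilon).\tag{11}$$

**Lemma 2.** Let $T^{1/5}\lesssim k=o(T)$. Uniformly in $|\zeta|\le1$, w.o.p.,
$$\|G\|\lesssim\varepsilon^{-1}\log^2T,\qquad \|G\|_1\lesssim T\log^2T,\qquad \|G\|_{HS}\prec T/\sqrt k .$$
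If also $k\le T^{4/5}$, then $H(\zeta):=T^{-1}\operatorname{tr}(G(\zeta)M)=h(\zeta)+O_\prec(T^{-1/10})$.

**Proof.** *The norms.* First let $\zeta^T=1$. The eigenvalues of $I-\zeta S_c$ are $1-e^{2\pi il/T}$. Let $\Pi$ be its spectral projection for $|l|\le k/20$. Let $D$ be its inverse on the complementary subspace, extended by zero, and put $E=|D|^{1/2}$. Then
$$\|D\|\lesssim1/\varepsilon,\qquad \|D\|_{HS}^2\lesssim T^2/k,\qquad \|D\|_1\lesssim T\log T.$$
Since $E$ is circulant, (5) gives $\|Ee\|+\|EU\|\lesssim\sqrt{\log T}$.

Take $v=Gy$ with $\|y\|=1$. By (6), $(I-\zeta S_c)v=y'$, where $y'=y-U\beta-\zeta v_{T-1}e$. By (7), $\|\beta\|+|v_{T-1}|\lesssim1+\|v\|^{1/2}$. Therefore
$$\|Ey'\|\lesssim\varepsilon^{-1/2}+\sqrt{\log T}\,(1+\|v\|^{1/2}).$$
Now $v=\Pi v+Dy'$ and $U^\top\Pi v=-U^\top Dy'$. The last bound in (5) yields
$$\|v\|\lesssim\|Dy'\|+\varepsilon^{-1/2}\|U^\top Dy'\|\lesssim\varepsilon^{-1/2}\sqrt{\log T}\,\|Ey'\|.$$
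Solving for $\|v\|$ proves the first estimate. Since $R-D=R(\Pi-\zeta ee_{T-1}^\top D)$, the matrix $G-D$ has rank at most $2k$. This gives the other two estimates.

The identity $G(\omega)=(I-(\omega-\zeta)G(\zeta)S)^{-1}G(\zeta)$ extends the bounds to the whole circle. The maximum principle extends them to the disc.

*The trace.* By the maximum principle it suffices to take $\zeta=e^{i\theta}$. We have $\operatorname{Re}H\ge\operatorname{tr}(PM)/(2T)\gtrsim1$ and $|H|\lesssim\log^2T$.

Let $G^{(i)}$ be defined without the column $u_i$, and put $q_i=u_i^\top G^{(i)}u_i$. From (6),
$$G=G^{(i)}-\frac{G^{(i)}u_iu_i^\top G^{(i)}}{q_i},\qquad (I-\zeta S)G=I-\sum_i\frac{u_iu_i^\top G^{(i)}}{q_i}.$$
The difference $G-G^{(i)}$ has rank at most one and norm $O_\prec(1/\varepsilon)$. So (4) gives $q_i=H+O_\prec(k^{-1/2})$.

For $\operatorname{Re}\kappa>0$ put
$$R_\kappa=((1+\kappa)I-\zeta S)^{-1}=\sum_{j\ge0}\zeta^jS^j(1+\kappa)^{-j-1}.$$
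Uniformly for $|\kappa|\lesssim\varepsilon$ and $\operatorname{Re}\kappa\ge\varepsilon\log^{-5}T$, we have $\|R_\kappa\|\prec1/\varepsilon$ and $\|R_\kappa\|_{HS}\prec T/\sqrt k$. By (4), again uniformly,
$$u_i^\top G^{(i)}MR_\kappa u_i=T^{-1}\operatorname{tr}(MR_\kappa MG)+O_\prec(\varepsilon^{-1}k^{-1/2}),$$
and the main term is $O_\prec(1/\varepsilon)$. Substitute this into
$$G=R_\kappa+\kappa R_\kappa G-\sum_iR_\kappa u_iu_i^\top G^{(i)}/q_i .$$
The choice $\kappa=\varepsilon m(\theta)/H$ lies in the permitted range, and gives
$$H=\frac{\operatorname{tr}(MR_\kappa)}T+\frac{\varepsilon}{HT}\operatorname{tr}\big(MR_\kappa(m(\theta)-M)G\big)+O_\prec(k^{-1/2}).$$
By (8), $\|(M-m(\theta))G\|_{HS}^2\lesssim\operatorname{Re}\operatorname{tr}G\prec T$. The middle term is therefore $O_\prec(\sqrt\varepsilon)$. By (3), the first term is
$$\sum_{j<T}(1-j/T)\,m_j\zeta^j(1+\kappa)^{-j-1}+O_\prec(1/k)=h(\zeta)+O_\prec(\varepsilon+1/k).\qquad\square$$

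**Lemma 3.** Let $T^{1/5}\le k\le T^{4/5}$. Uniformly for $\zeta=|\zeta|e^{i\theta}$ and $\omega$ in the closed disc,
$$\xi(\omega)^*\xi(\zeta)=\frac{1+O_\prec(T^{-1/40})}{1-\zeta\bar\omega+\varepsilon\tau(\theta)}.$$

**Proof.** Let $V$ consist of the first $n=\lfloor T^{1/20}\rfloor$ columns of $U$. Define $G^-$ and $\xi^-$ from the remaining columns. A subscript $V$ selects the first $n$ coordinates of a vector in $\mathbb C^k$. From (6),
$$\xi=\xi^--G^-V\beta_V,\qquad \beta_V=(V^\top G^-V)^{-1}V^\top\xi^-.$$
Lemma 2 and (4) give $V^\top G^-V=h(\zeta)I+O_\prec(T^{-1/20})$ and $\|G^-V\|\prec\sqrt{n/\varepsilon}$. For vectors $y,v$ independent of $V$, Bernstein's inequality gives
$$(V^\top y)^*V^\top v=\tfrac nT\big(y^*Mv+O_\prec(n^{-1/2}\|y\|\|v\|)\big).$$
Hence
$$\|\beta_V\|^2\asymp\tfrac nT\|\xi^-\|^2,\qquad \|\xi-\xi^-\|\prec nk^{-1/2}\|\xi^-\|\le T^{-1/20}\|\xi^-\|.$$

Replacing $U$ by $UO$, with $O$ an independent Haar orthogonal matrix, preserves its law and leaves $\xi$ unchanged. It multiplies $\beta(\zeta)$, $\beta(\omega)$ and $U^\top y$ by $O^\top$. Concentration of random projections therefore gives
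$$b^*b'=\tfrac kn\,b_V^*b_V'+O_\prec(n^{-1/2}\|b\|\|b'\|)$$
for any two of these vectors, when $y$ is deterministic.

Combining these estimates gives $\|\beta\|^2\asymp\varepsilon\|\xi\|^2$. Since $\|\beta\|\lesssim1$, we get $\|\xi\|^2\lesssim1/\varepsilon$, and then
$$\beta(\omega)^*\beta(\zeta)=\frac{\varepsilon\,\xi(\omega)^*M\xi(\zeta)}{h(\zeta)\overline{h(\omega)}}+O_\prec(T^{-1/40}),\tag{12}$$
$$y^*U\beta(\zeta)=\frac{\varepsilon\,y^*M\xi(\zeta)}{h(\zeta)}+O_\prec\big(T^{-1/40}\sqrt\varepsilon\,\|y\|\big).\tag{13}$$

Next we bound $\xi_{T-1}$. Take $|\zeta|=1$, $\kappa=\varepsilon m(\theta)/h(\zeta)$ and $y^*=e_{T-1}^\top R_\kappa$. Then $\operatorname{Re}\kappa\asymp\varepsilon$, so $\|y\|^2\lesssim1/\varepsilon$ and $|y^*e|\le e^{-ck}$. By (6), (13) and (10),
$$\xi_{T-1}=y^*(e+\kappa\xi-U\beta)=\frac{\varepsilon}{h(\zeta)}\,y^*(m(\theta)-M)\xi+O_\prec(T^{-1/40})=O_\prec(T^{-1/40}).$$
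The maximum principle extends this bound to the disc.

Insert this bound, (5), (10) and (12) into (9):
$$\Big(1-\zeta\bar\omega+\frac{\varepsilon m_0m(\theta)}{h(\zeta)\overline{h(\omega)}}\Big)\xi(\omega)^*\xi(\zeta)=1+O_\prec(T^{-1/40}).$$
Both $\zeta$ and $\omega$ lie within $2|1-\zeta\bar\omega|$ of $e^{i\theta}$. So the bracket equals $(1-\zeta\bar\omega+\varepsilon\tau(\theta))(1+O(\varepsilon))$. □

### 2.3 Proof of Theorem 1

By Lemma 1, we count zeros of $F$. Steps 1–5 assume $T^{1/5}\le k\le T^{4/5}$.

**Step 1: reductions.** Put $\lambda_*=\min\lambda$ and $L=k\lambda_*=2k\eta+\tau_*k^2/T$. The function $k\lambda$ is comparable to $L$ and has derivative $O(L)$. Therefore
$$\frac{ke^{-L}}{L(1+L)}\lesssim\Lambda(\eta)\le\frac{ke^{-L}}{L}.\tag{14}$$
Both $N$ and $\Lambda$ decrease in $\eta$, the function $\Lambda$ is continuous, and $\Lambda((\log k)/k)\to0$. So it suffices to prove (b) when $\eta\le(\log k)/k$ and $\Lambda\to\mu<\infty$. The case $\Lambda\to\infty$ follows by increasing $\eta$ until $\Lambda$ equals an arbitrarily large constant. By (14), we may now assume $L\ge\frac16\log T$.

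Condition on $U$ and $\chi$, within the w.o.p. event on which the preceding estimates hold and $\chi^2=k(1+O_\prec(k^{-1/2}))$. For $\zeta=e^{-\eta+i\theta}$ define
$$Z(\theta)=\frac{\sigma\zeta\,\nu^\top\xi(\zeta)}{\chi\,\varphi(\zeta)}.$$
This is a centered Gaussian process with $Z(-\theta)=\overline{Z(\theta)}$. By (11),
$$F/\varphi=1-Z+O(\sqrt\varepsilon).$$
Lemma 3 and (10) give $\mathbb E|Z(\theta)|^2=(1+o(1))/(k\lambda(\theta))$, so
$$\mathbb P(|Z(\theta)|\ge1/2)\le e^{-(1-o(1))L/8}.\tag{15}$$
Also $\xi'=GS\xi$ and $\|G\|\prec1/\lambda_*$, by Lemma 2 and the bound $\|G\|\le(1-|\zeta|)^{-1}$. Hence, for some constant $p\ge1$, w.o.p.,
$$\sup|Z'|\le\lambda_*^{-1}\log^pT.\tag{16}$$

If $L\ge100\log T$, then $\mu=0$. A union bound using (15) and (16) gives $\sup|Z|\le3/4$ with probability $1-o(1)$, and Rouché's theorem gives $N=0$.

It remains to treat $\frac16\log T\le L\le100\log T$. Let $\Delta\in[-\pi,\pi]$ represent $\theta-\theta'$ modulo $2\pi$. Expanding Lemma 3 and using (10), we obtain
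$$\mathbb E\,Z(\theta)\overline{Z(\theta')}=\frac1{k(\lambda(\theta)-i\Delta)}+O(T^{-1/50}).\tag{17}$$
Replacing $\theta'$ by $-\theta'$ gives the corresponding formula for $\mathbb E\,Z(\theta)Z(\theta')$.

**Step 2: a grid.** Take $\theta_j=\pi j/J$ with $\pi/J\asymp\lambda_*\log^{-2p-4}T$. Write
$$Z_j=Z(\theta_j),\qquad L_j=k\lambda(\theta_j),\qquad s_j=\frac{\pi}{J\lambda(\theta_j)}.$$
Call $j\in[0,J]$ *interior* if $\theta_j$ is at distance at least $\lambda_*T^{1/100}$ from $0$ and $\pi$. By (15), with probability $1-o(1)$ all other indices in $[0,J]$ have $|Z_j|<1/2$. Sums below run over interior indices. A Riemann sum gives
$$\sum_j\frac{s_je^{-L_j}}{2\pi}\to\frac\mu2,\qquad\text{and so}\qquad\sum_je^{-L_j}\lesssim\log^{2p+4}T.\tag{18}$$

Call two indices *close* if their angles differ by at most $\lambda_*\log^3T$. Fix $q$, and take $q$ interior indices of which no two are close. By (17), the real covariance matrix of the variables $\sqrt{L_j}Z_j$ is $\frac12I+O(\log^{-3}T)$. The joint density of these $Z_j$ therefore lies between
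$$(1+o(1))\prod_j\frac{L_j}\pi\exp\big(-(1\pm C\log^{-3}T)L_j|z_j|^2\big)\tag{19}$$
for the two choices of sign.

**Step 3: behavior near a large value.** Let $j$ be interior, let $j'>j$ be close to it, and put $s=(\theta_{j'}-\theta_j)/\lambda(\theta_j)$. By (17), the residual $Z_{j'}-Z_j/(1-is)$ has variance $O(\min(s,1)^2/L)$. Its covariances with the real and imaginary parts of $Z_j$ are $O(T^{-1/100})$. Conditionally on any value of $Z_j$ with $|Z_j|\le2$, it follows that
$$\Big|Z_{j'}-\frac{Z_j}{1-is}\Big|\le L^{-2/5}\min(s,1),\tag{20}$$
except with probability $O(e^{-cL^{1/5}})$.

Call $j$ *high* if $|Z_j|\ge1-1/L$. Let $\mathcal R$ be the event that every high interior $j$ satisfies $|Z_j|\le1.1$ and satisfies (20) for all close $j'>j$. By (18) and (19), the expected number of high interior indices is at most polylogarithmic. So is the number of indices close to a given one. Thus $\mathbb P(\mathcal R^c)$ is smaller than every power of $1/\log T$.

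**Step 4: Poisson convergence.** Put $\vartheta=L^{-1/3}$ and define
$$\mathcal A_j=\{|Z_j|>1,\ -(1-\vartheta)s_j<\arg Z_j\le0\},\qquad N'=\sum_j\mathbf 1_{\mathcal A_j}.$$
On $\mathcal R$, no two close events occur. To see this, suppose $\mathcal A_j$ occurs and $j'>j$ is close to $j$. If $s\ge1$, then (20) gives $|Z_{j'}|<1$. If $s_j\le s<1$, it gives
$$\arg Z_{j'}=\arg Z_j+\arctan s+O(sL^{-2/5})>0.$$

Let $N_q$ count ordered $q$-tuples of occurring events of which no two are close. By (19), each admissible tuple has probability $(1+o(1))\prod_js_je^{-L_j}/(2\pi)$. Tuples with a close pair contribute $o(1)$ to the sum of these products. Hence (18) gives $\mathbb EN_q\to(\mu/2)^q$.

Let $N^*$ be the largest size of a family of occurring events with no close pair. The falling factorials satisfy $(N^*)_q\le N_q$, so every moment of $N^*$ is bounded. Also $N'\le N^*\log^CT$. By Cauchy–Schwarz,
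$$0\le\mathbb E\big[(N')_q-N_q\big]\le\mathbb E\big[(N')^q\mathbf 1_{\mathcal R^c}\big]\to0.$$
The method of factorial moments shows that $N'$ converges to $\mathrm{Poisson}(\mu/2)$.

**Step 5: counting zeros.** Put $r_0=\log^{-p-3}T$. By (18) and (19),
$$\sum_j\mathbb P(|Z_j-1|\le r_0)\lesssim Lr_0^2\sum_je^{-L_j}\to0.$$
By (16), on $[\theta_j,\theta_{j+1}]$ both the curve $1-F/\varphi$ and the segment $[Z_j,Z_{j+1}]$ stay within $r_0/2$ of $Z_j$.

With probability $1-o(1)$, the argument principle therefore identifies $N(\eta)$ with the winding number about $1$ of the closed polygon with vertices $Z_{-J},\dots,Z_J$. By symmetry, this is twice the signed number of crossings of $(1,\infty)$ by edges with $0\le j<J$.

Since $|Z_j-1|>r_0$, an edge crosses this ray exactly when $|Z_j|>1$ and it crosses the positive real axis. On $\mathcal R$, the argument increases along such an edge by $s_j(1+O(L^{-2/5}))$. So all crossings are positive, and every $\mathcal A_j$ produces one. Any other crossing requires $|Z_j|>1$ and $|\arg Z_j+s_j|\le\vartheta s_j$. By (18) and (19), these events have total probability $O(\vartheta)$.

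Thus $N(\eta)=2N'$ with probability $1-o(1)$. The estimates are uniform over the conditioning event, so (b) follows.

If $k\le(1-\delta)k_*$, then (14) shows that $\Lambda(0)$ exceeds a positive power of $T$. If $k\ge(1+\delta)k_*$, it shows that $\Lambda(0)\to0$. This proves (a) in the present range of $k$.

For (c), apply (b) at the two values of $\eta$ where $\Lambda(\eta)=(\log k)^{\pm1}$. They enclose $\log\rho(\hat A)$ with probability $1-o(1)$. By (14), both satisfy $L=\log k+O(\log\log k)$.

**Step 6: the remaining ranges in (a).** Suppose $T^{4/5}\le k=o(T)$. Lemma 2 gives
$$\sup_{|\zeta|\le1}|\nu^\top\xi|/\chi\prec\varepsilon^{-1}k^{-1/2}\le T^{-1/5}.$$
By (11), $F=\varphi+o(1)$ on the closed disc w.o.p., so $F$ has no zero there.

Suppose $0\le k\le T^{1/5}$, and take $|\zeta|=1-T^{-1/4}$. Then $\|R\|\le T^{1/4}$ and $\|Re\|^2\asymp T^{1/4}$. Since $R+R^*\ge I$ and $U^\top U\asymp I$ w.o.p.,
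$$\|\beta\|\lesssim\|U^\top Re\|\prec T^{-2/5}\|Re\|.$$
Hence $\|\xi-Re\|=o(\|Re\|)$. Also $\chi^2\prec T^{1/5}$. Given $U$ and $\chi$, the Gaussian variable $F(\zeta)$ therefore has variance at least $T^{1/25}$, w.o.p.

Its real or its imaginary part carries at least half of this variance, so $\mathbb P(|F(\zeta)|\le xT^{1/50})\le2x$ for $x>0$. It follows that $\mathbb E\log^+(T^{1/50}/|F(\zeta)|)\le2$. By Markov's inequality, the mean of $\log|F|$ over this circle is positive with probability $1-o(1)$. Since $F(0)=1$, Jensen's formula gives a zero inside the circle.

Passing to subsequences combines the three ranges of $k$. Q.E.D. □

## 3 Results

### 3.1 Contractions with a dynamic fixed point

Let $|a|<1$, let the $b_t$ be independent centered Gaussian vectors with a common nonsingular covariance, and consider
$$x_{t+1}=b_t+a(x_t-b_t).\tag{21}$$
Each step is a contraction with fixed point $b_t$. Any two orbits approach each other at the exact rate $|a|^t$, so every orbit is exponentially stable in the sense of Lyapunov.

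**Corollary 1.** For the stationary orbit of (21), false instability ends at
$$T=d+(1+o(1))\,\frac{1-|a|+a^2}{(1-|a|)\sqrt{1+a^2}}\sqrt{\frac{d\log d}{2}},$$
in the sense of Theorem 1(a). The transition has the following Gumbel laws, for fixed $x\in\mathbb R$.

- If $a=0$ and $k^2/d=\frac12\log d-\frac12\log\log d+x+o(1)$, then
$$\mathbb P(\rho(\hat A)<1)\to\exp\big(-e^{-x}/\sqrt2\big).$$
- If $a\ne0$ and $\tau_*k^2/d=\frac12\log d-\log\log d+x+o(1)$, then
$$\mathbb P(\rho(\hat A)<1)\to\exp\Big(-\frac{e^{-x}}{2\sqrt{\pi c_a}}\Big),\qquad c_a=\frac{|a|^3(1+a^2)}{(1-|a|+a^2)^4}.$$

**Proof.** Here $\varphi(\zeta)=1-a\zeta$ and $h(\zeta)=1+a^2-a\zeta$. Thus $\tau=1-a^2/|h|^2$, and
$$\tau_*=\frac{(1-|a|)^2(1+a^2)}{(1-|a|+a^2)^2}.$$
If $a=0$, then $\Lambda(0)=(T/k)e^{-k^2/T}\to\sqrt2\,e^{-x}$.

If $a\ne0$, then $\tau$ has a unique minimum on the circle, at a point $\theta_0\in\{0,\pi\}$, and near it $\tau=\tau_*+c_a(\theta-\theta_0)^2+O((\theta-\theta_0)^4)$. Laplace's method gives $\Lambda(0)\to e^{-x}/\sqrt{\pi c_a}$. Apply Theorem 1. □

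The true Lyapunov exponent of (21) is $\log|a|<0$. By Theorem 1(c), the observed exponent is nevertheless asymptotic to $(\log k)/(2k)>0$ when $T^{1/5}\le k\le\sqrt d$. To leading order, it does not depend on $a$.

### 3.2 False instability for nonlinear iterated functions

**Corollary 2.** Fix $B<\infty$. Parts (a) and (c) of Theorem 1 remain true in each of the following settings.

1. The record is $x_t+y_t$, where $x_t$ satisfies (1), the sequence $y_{t+1}=f(g_t(y_t))$ is a deterministic orbit of arbitrary maps, and $\sum_t\|\Sigma^{-1/2}y_t\|^2\le B$.
2. A term $n_t(x_0,\dots,x_{t-1})$ is added to (1) for $t\ge1$, where the $n_t$ are measurable and $\sum_t\sup\|\Sigma^{-1/2}n_t\|^2\le B$.

**Proof.** Let $\ell$ be the likelihood ratio of the perturbed law with respect to the original law. In the first setting, the Gaussian shift formula and the bounded norm of the inverse autocovariance matrix give $\mathbb E\ell^2\le e^{CB}$. In the second, $\ell$ is a Gaussian exponential martingale, and $\mathbb E\ell^2\le e^B$. By Cauchy–Schwarz, events whose probability tends to zero keep this property. □

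The first setting includes noisy observations of any nonlinear, nonautonomous or discontinuous iteration that converges exponentially to the origin, with constants independent of $d$ in the norm $\|\Sigma^{-1/2}\cdot\|$.

## 4 Discussion

Lemma 1 identifies the source of the illusion. If the last observation $x_T$ is replaced by zero, the fitted matrix is always stable. All false instability enters through the rank-one term containing $x_T$. At frequency $\theta$ on the unit circle, that term has relative variance about $T/(k^2\tau(\theta))$, and the circle contains on the order of $T/k$ correlation lengths. The threshold is reached when the largest of these fluctuations falls below one.

The formula for $\tau$ also compares systems. We have $\tau_*=1$ only when $m$ is constant, that is, for white noise. Every other process in the class (1) needs a longer record before its stability becomes visible.

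The claim in [1] is not formulated for a definite class of systems. Theorem 1 proves a sharp version for one class and one statistic. It assumes Gaussian forcing and a temporal filter shared by all coordinates, although their correlation is arbitrary. The nonlinear extension is perturbative. We do not treat general transition matrices, strong nonlinearities, or records with $T/d$ bounded away from one.

## 5 Conclusion

For the stable iterations (1), false asymptotic instability has a definite duration. In the regime $T/d\to1$, it occurs with probability tending to one below $T=d+\sqrt{d\log d/(2\tau_*)}$ and with probability tending to zero above it, up to a vanishing relative error in the second term. Its growth rate and the Poisson law of its disappearance are explicit. An unstable least-squares fit obtained below this length is therefore not, by itself, evidence that the system is unstable.
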